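\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{{\mathbb K}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\Comp}{\mathit{Comp}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\EM}{\mathit{EM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title[The loop product and the Eilenberg-Moore spectral sequence]{The loop product and the Eilenberg-Moore spectral sequence: a cosimplicial proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a simply-connected Gorenstein space over a field and $N\to M$ a map to a simply-connected space. Kuribayashi, Menichi and Naito proved that the Eilenberg-Moore spectral sequence converges as an algebra to the loop homology of the relative loop space $L_NM$, and that its $E_2$-term is the Hochschild cohomology ring of $H^*(M)$ with coefficients in the shifted homology of $N$. We give a short proof in the same generality, by applying the shriek map of F\'elix and Thomas level by level to the cosimplicial model $N\times M^\bullet$ of $L_NM$. The product is then present already on the $E_1$-term, where it is the cup product of Hochschild cochains.
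\end{abstract}

\maketitle

\section{Introduction}

Many computations of the loop product of Chas and Sullivan \cite{C-S} go through a multiplicative spectral sequence. That of Cohen, Jones and Yan \cite{C-J-Y} is of Leray-Serre type and needs the Pontryagin ring of the based loop space as input. The Eilenberg-Moore spectral sequence (EMSS) starts instead from the cohomology ring of the space. Its compatibility with the loop product is the main theorem of Kuribayashi, Menichi and Naito \cite[Theorem 2.11]{K-M-N}, who credit McClure with an earlier announcement for closed manifolds. Their theorem holds over any field, for the relative loop space $L_NM$ of a map $N\to M$, and for the product which F\'elix and Thomas \cite{F-T} define on Gorenstein spaces. Applications are given in \cite{K-M-N2}. The purpose of this paper is to give a simpler proof of the whole theorem; see Theorem \ref{thm:main}.

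The original proof is the only one known to us in this generality. It writes the dual of the loop product as a zigzag of torsion products over $C^*(M^2)$, $C^*(M^3)$ and $C^*(M^4)$, and inverts one arrow on the $E_2$-term by a change of rings lemma. The resulting product is recognized through a matching decomposition of the Hochschild cup product into maps of Ext groups. For a Poincar\'e duality space, the shriek map is moreover compared with cap products, signs included.

We replace these steps by two observations on the cosimplicial model $X^p=N\times M^p$ of $L_NM$. First, $X^p\times_NX^q$ \emph{is} $X^{p+q}$, and this identification models the concatenation of loops. Second, every coface is a map over $N$. Hence a single representative of the shriek map of the diagonal of $N$ acts on all the spaces $X^p\times X^q$ at once, and commutes strictly with the cofaces. On the $E_1$-term, the product so obtained intersects in $N$ and juxtaposes words in $H_*(M)$. This is the definition of the cup product. For a Poincar\'e duality space, it only remains to rescale the fundamental class so that it becomes idempotent.

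The cosimplicial ingredients are classical. The cosimplicial form of the EMSS is due to Rector \cite{R}, and the model of the free loop space with its integration map to Jones \cite{J}. The identities \eqref{eq:cup} and the subdivision of a simplex into prisms are taken from the cup pairings of McClure and Smith \cite{M-S}. Lemma \ref{lem:concat} is a singular chain version of Chen's formula for an iterated integral along a composite path \cite{Chen}. The closest precedent for our argument is the work of Cohen and Jones \cite{C-J}, who proposed to realize the loop product of a closed manifold by such a pairing on a cosimplicial Thom spectrum; see \cite{F-T-VP} for a relative version. Moriya \cite{Mo} pointed out difficulties in that construction and gave a version in symmetric spectra which uses higher homotopies. The description of the shriek map by a semifree resolution comes from \cite{F-T} and is also used in \cite{K-M-N}. What we add is its levelwise use. This requires no manifold, no spectra, and no strictly associative model of the intersection product.

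\section{The loop product and the main result}

We work over a field $\K$. As in \cite{K-M-N}, spaces have the homotopy type of CW-complexes and homology of finite type. We write $C_*$ and $C^*$ for normalized singular chains and cochains, and $(-)^\vee$ for the graded dual. Signs follow the Koszul rule; the conventions are listed in Section \ref{sec:app}.

A space $N$ is \emph{Gorenstein of dimension $d$} if $\Ext_{C^*(N)}(\K,C^*(N))$ is one-dimensional and lies in degree $d$. A simply-connected Poincar\'e duality space of dimension $d$ is an example \cite[Theorem 3.1]{F-H-T-G}. The definition of the loop product rests on the following result.

\begin{thm}[{\cite[Theorems 1, 2, 12 and 13]{F-T}}]\label{thm:FT}
Let $N$ be a simply-connected Gorenstein space of dimension $d$, and put $R=C^*(N\times N)$.
\begin{enumerate}
\item The space $\Ext^d_R(C^*(N),R)$ is one-dimensional. We fix a generator $\Delta^!$.
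\item Let $\pi:U\to N\times N$ be a fibration, $\pi':U'\to N$ its pull-back along the diagonal and $j:U'\to U$ the inclusion. There is a unique class $j^!\in\Ext^d_{C^*(U)}(C^*(U'),C^*(U))$ such that $j^!\circ\pi'^*=\pi^*\circ\Delta^!$ in the derived category of right $R$-modules.
\item If $N$ is a Poincar\'e duality space, then $H(\Delta^!)$ is non-zero on $H^d(N)$.
\end{enumerate}
\end{thm}

We denote by $j_!:H_*(U)\to H_{*-d}(U')$ the dual of $H(j^!)$. Let $f:N\to M$ be a map to a simply-connected space and
$$
L=L_NM=\{(x,\gamma)\in N\times M^I\mid \gamma(0)=\gamma(1)=f(x)\}.
$$
Take $U=L\times L$, so that $U'=L\times_NL$, and let $\Comp:L\times_NL\to L$ be the concatenation. The \emph{loop product} $m$ on $\bH_*(L)=H_{*+d}(L)$ is given by
\begin{equation}\label{eq:m}
\mu(a\otimes b)=\Comp_*\,j_!(a\times b),\qquad m(a\otimes b)=(-1)^{d(|a|+d)}\mu(a\otimes b).
\end{equation}
Here and below, $|a|$ is the degree before shifting.

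When $M$ is a point we have $L=N$, and we write $\mu_N$ and $m_N$. Thus $m_N$ is the map $(-1)^dH(\Delta^!)^\vee$ transported to $\bH_*(N)$ by desuspension. Since $H(\Delta^!)$ is $H^*(N\times N)$-linear, for $r\in H^*(N)$ we have
\begin{equation}\label{eq:bilinear}
m_N(a\otimes b\cdot r)=m_N(a\otimes b)\cdot r=(-1)^{|r|(|b|+d)}m_N(a\cdot r\otimes b).
\end{equation}
Put $H=H^*(M)$ and regard $\bH_*(N)$ as a symmetric $H$-bimodule through $f^*$. By \eqref{eq:bilinear}, $m_N$ induces a morphism of bimodules $\bH_*(N)\otimes_H\bH_*(N)\to\bH_*(N)$. The corresponding \emph{cup product} on the Hochschild cochains $\Hom((sH)^{\otimes\bullet},\bH_*(N))$ is $\varphi\cup\psi=m_N\circ(\varphi\otimes\psi)$.

We next recall the EMSS. The space $L$ is the pull-back of $M^I\to M\times M$ along $(f,f)$. Put $A=C^*(M\times M)$, and let $Q=B(C^*(N),A,A)\to C^*(N)$ be the bar resolution. The complex
$$
Q\otimes_AC^*(M^I)=B(C^*(N),A,C^*(M^I))
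$$
computes $H^*(L)$ through the Eilenberg-Moore map. Its filtration by word length gives a spectral sequence $\{E_r\}$. The EMSS for loop homology is the shifted dual $\bE_r^{p,q}=(E_r^{-p,\,d-q})^\vee$. We let $F^p\bH_*(L)$ be the annihilator of the classes represented by words of length less than $p$.

\begin{thm}[{\cite[Theorem 2.11]{K-M-N}}]\label{thm:main}
Let $N$ be a simply-connected Gorenstein space of dimension $d$ and $f:N\to M$ a map to a simply-connected space. Then $\{\bE_r,d_r\}_{r\geq2}$ is a right-half plane cohomological spectral sequence with the following properties.
\begin{enumerate}
\item Each $\bE_r$ is a bigraded algebra, $d_r$ is a derivation, and $\bE_{r+1}\cong H(\bE_r)$ as algebras.
\item The filtration of $\bH_*(L_NM)$ is finite in each degree, $m(F^p\otimes F^{p'})\subset F^{p+p'}$, and there is an isomorphism of bigraded algebras
$$
\bE_\infty^{p,q}\cong F^p\bH_{-(p+q)}(L_NM)/F^{p+1}\bH_{-(p+q)}(L_NM).
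$$
\item As a bigraded algebra, $\bE_2\cong HH^{*,*}(H^*(M);\bH_*(N))$ with the cup product induced by $m_N$.
\item If $N$ is a Poincar\'e duality space, then $\bE_2\cong HH^{*,*}(H^*(M);H^*(N))$ as a bigraded algebra, with the usual cup product.
\end{enumerate}
\end{thm}

\begin{rem}
As in \cite{K-M-N}, the word algebra in this statement does not presuppose associativity or a unit. The associativity of $m$ for a Poincar\'e duality space is a separate result \cite[Proposition 2.7]{K-M-N}, which we do not need.
\end{rem}

Besides Theorem \ref{thm:FT}, the proof uses the Eilenberg-Moore theorem, the shuffle map and standard homological algebra. It uses no result of \cite{K-M-N}. Section \ref{sec:shriek} describes $j_!$ by natural chain maps. Section \ref{sec:model} obtains the EMSS from the cosimplicial model, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. The Appendix records the signs and two standard facts (F1), (F2) on filtered complexes.

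\section{The shriek map on singular chains}\label{sec:shriek}

Let $B'\to B$ be a map of simply-connected spaces and $\varepsilon:P\to C^*(B')$ a semifree resolution of right $C^*(B)$-modules. For a right differential $C^*(B)$-module $K$, put
$$
[P,K]=\Hom_{C^*(B)}(P,K).
$$
If $U$ is a space over $B$, the cap product makes $C_*(U)$ such a module. Let $U'=B'\times_BU$, with projection $j:U'\to U$. We have a chain map
$$
e:C_*(U')\longrightarrow[P,C_*(U)],\qquad e(c)(x)=j_*(c\cdot\varepsilon(x)).
$$
When $B'\to B$ is the diagonal of $N$, represent $\Delta^!$ once and for all by a cycle $\Delta^!:P\to R$. Precomposition with it gives a chain map of degree $-d$,
$$
\Delta_\sharp:K=[R,K]\longrightarrow[P,K],\qquad \Delta_\sharp(c)(x)=(-1)^{d|c|}\,c\cdot\Delta^!(x).
$$
Both $e$ and $\Delta_\sharp$ commute strictly with maps of spaces over $B$.

\begin{lem}\label{lem:shriek}
\begin{enumerate}
\item If $U\to B$ is a fibration, then $e$ is a quasi-isomorphism.
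\item If moreover $B'\to B$ is the diagonal of $N$, then $j_!=H(e)^{-1}H(\Delta_\sharp)$.
\item Let $z$ be a chain of any space $Z$, and regard $U\times Z$ as a space over $B$. Then $e(c\times z)=e(c)\times z$ and $\Delta_\sharp(c\times z)=\Delta_\sharp(c)\times z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Eilenberg-Moore theorem \cite{E-M}, \cite[Theorem 7.5]{F-H-T} states that
$$
\EM:P\otimes_{C^*(B)}C^*(U)\to C^*(U'),\qquad x\otimes\varphi\mapsto\varepsilon(x)\cdot j^*\varphi,
$$
is a quasi-isomorphism. Since $P$ is semifree, the quasi-isomorphism $C_*(U)\subset C^*(U)^\vee$ induces a quasi-isomorphism
\begin{equation}\label{eq:dual}
[P,C_*(U)]\longrightarrow[P,C^*(U)^\vee]=(P\otimes_{C^*(B)}C^*(U))^\vee.
\end{equation}
Its composite with $e$ is the restriction of $\EM^\vee$ to $C_*(U')$. This proves (1).

(2) The maps $\EM$ and $\Delta^!\otimes1:P\otimes_RC^*(U)\to C^*(U)$ are right $C^*(U)$-linear. On $P\otimes1$ they restrict to $\pi'^*\varepsilon$ and $\pi^*\Delta^!$. Hence $j^!=(\Delta^!\otimes1)\circ\EM^{-1}$, by the uniqueness in Theorem \ref{thm:FT}(2). The composite of \eqref{eq:dual} with $\Delta_\sharp$ is the restriction of $(\Delta^!\otimes1)^\vee$ to $C_*(U)$, and (2) follows.

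(3) Substitute the identity \eqref{eq:cap} for the cap product of a cross product in the definitions of $e$ and $\Delta_\sharp$.
\end{proof}

\section{The cosimplicial model and the spectral sequence}\label{sec:model}

For a cosimplicial space $Z$ and a symbol $t$ of lower degree $-1$, put
$$
T(Z)=\prod_{p\geq0}C_*(Z^p)\,t^p,\qquad D(c\,t^p)=(\partial c)\,t^p+(-1)^{|c|}\sum_{i=0}^{p+1}(-1)^i(d^i_*c)\,t^{p+1}.
$$
The powers of $t$ define a complete decreasing filtration. For a bicosimplicial space we use two symbols $t$, $t'$, and filter by their total exponent. The cross product is then a filtered chain map $T(Z)\otimes T(Z')\to T(Z\times Z')$, where $Z\times Z'$ denotes the \emph{bicosimplicial} space $Z^p\times Z'^q$.

If all cofaces are maps over $B$, then $T(Z)$ is a $C^*(B)$-module and $[P,T(Z)]$ is the total complex of the $[P,C_*(Z^p)]$. The maps $e$ and $\Delta_\sharp$ therefore extend levelwise to filtered chain maps of total complexes.

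We use three cosimplicial spaces.
\begin{itemize}
\item $\bD^p=\{0=s_0\leq s_1\leq\dots\leq s_p\leq s_{p+1}=1\}$, where $d^i$ repeats $s_i$.
\item $Y^p=\{(y_0,\dots,y_{p+1})\}=M^{p+2}$, where $d^i$ repeats $y_i$. It lies over $M\times M$ by $(y_0,y_{p+1})$.
\item $X^p=N\times M^p$, the pull-back of $Y^p$ along $(f,f)$. Thus $d^0$ and $d^{p+1}$ insert $f(x)$ before and after $y_1,\dots,y_p$, where $x\in N$ is the first coordinate.
\end{itemize}
Evaluation of a path at the times $s_i$ is a cosimplicial map $\ev:M^I\times\bD\to Y$ over $M\times M$. It pulls back to a cosimplicial map $\ev:L\times\bD\to X$ over $N$. Let $\iota_p$ be the fundamental simplex of $\bD^p$. Since $\partial\iota_{p+1}=\sum(-1)^id^i_*\iota_p$, the element
$$
\sigma=\sum_{p\geq0}(-1)^{p(p+1)/2}\,\iota_p\,t^p\in T(\bD)
$$
is a cycle of degree $0$. The formula $J(c)=\ev_*(c\times\sigma)$ thus defines chain maps
$$
J:C_*(M^I)\to T(Y)\qquad\text{and}\qquad J:C_*(L)\to T(X).
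$$
By \eqref{eq:cap}, they are linear over $A$ and $C^*(N)$, respectively.

The next proposition is essentially classical \cite{R,J}. We prove it because we need to compare the filtrations.

\begin{prop}\label{prop:model}
The $E_1$-term of $T(X)$ is the Hochschild cochain complex of $H$ with coefficients in $H_*(N)$. Its spectral sequence converges strongly, and the filtration is finite in each degree. The map $J:C_*(L)\to T(X)$ induces an isomorphism of filtered homology, under which the spectral sequence of $s^{-d}T(X)$ is isomorphic to $\{\bE_r\}$ from the $E_2$-term on.
\end{prop}

\begin{proof}
By the K\"unneth theorem, $H^*(X^\bullet)=H^*(N)\otimes H^{\otimes\bullet}$ is the Hochschild chain complex. Its dual $H_*(X^\bullet)$ is the Hochschild cochain complex. Since $M$ is simply-connected, normalized cochains of length $p$ have internal degree at least $2p$, and so total degree at least $p$. Hence $E_2$ has finitely many non-zero terms in each total degree, and (F2) applies.

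Now apply Section \ref{sec:shriek} to $(f,f):N\to M\times M$ and the bar resolution $Q$. By Lemma \ref{lem:shriek}(3) and naturality, the following square commutes:
$$
\xymatrix@C36pt@R18pt{
C_*(L)\ar[r]^-{e}_-{\simeq}\ar[d]_{J} & {[Q,C_*(M^I)]}\ar[d]^{[Q,J]}\\
T(X)\ar[r]^-{e} & {[Q,T(Y)]}.
}
$$
Filter the upper right corner by word length. The map \eqref{eq:dual} is an isomorphism on $E_1$-terms. So, up to the shift, this corner gives $\{\bE_r\}$, and the upper map $e$ identifies its filtered homology with that of $L$. Filter the lower right corner by the sum of the word length and the exponent of $t$. Then $[Q,J]$ and the lower map $e$ are filtered.

Let $\Lambda=H\otimes H$, and let $\overline Q=B(H^*(N),\Lambda,\Lambda)$ be the bar resolution of $H^*(N)$. On $E_1$-terms these two maps are
$$
\Hom_\Lambda(\overline Q,H_*(M))\longrightarrow\Tot\Hom_\Lambda(\overline Q,H_*(Y^\bullet))\longleftarrow\Hom_\Lambda(H^*(N),H_*(Y^\bullet)),
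$$
where the last term is $H_*(X^\bullet)$ by the K\"unneth theorem. The complex $H^*(Y^\bullet)=H^{\otimes(\bullet+2)}$ is the standard free $\Lambda$-resolution of $H$. Thus $H_*(Y^\bullet)$ is an injective resolution of $H_*(M)$. The two arrows are therefore the usual quasi-isomorphisms which compare the projective and the injective computations of $\Ext_\Lambda(H^*(N),H_*(M))$; see \cite[Theorem 2.7.6]{W}.

Both maps are thus isomorphisms on $E_r$ for $r\geq2$, and on filtered homology by (F2). The square gives the result.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first describe the concatenation on $T(X)$. Evaluating two loops at once defines chain maps
$$
J_2:C_*(L\times L)\to T(X\times X)\qquad\text{and}\qquad J_2:C_*(L\times_NL)\to T(X\times_NX),
$$
both given by $J_2(c)=(\ev\times\ev)_*(c\times(\sigma\times\sigma))$. Consider also the maps
\begin{align*}
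u&:X^p\times_NX^q\to X^{p+q}, & u((x,y),(x,y'))&=(x,y,y'),\\
u&:\bD^p\times\bD^q\to\bD^{p+q}, & u(s,s')&=\Bigl(\tfrac{s_1}2,\dots,\tfrac{s_p}2,\tfrac{1+s'_1}2,\dots,\tfrac{1+s'_q}2\Bigr).
\end{align*}
In both cases put $u_*(c\,t^pt'^q)=(u_*c)\,t^{p+q}$.

\begin{lem}\label{lem:concat}
The map $u_*:T(X\times_NX)\to T(X)$ is a filtered chain map, and $u_*J_2$ is chain homotopic to $J\,\Comp_*$.
\end{lem}

\begin{proof}
By inspection, both maps $u$ satisfy, in bidegree $(p,q)$,
\begin{equation}\label{eq:cup}
\begin{aligned}
u(d^i\times1)&=d^iu && (0\leq i\leq p),\\
u(1\times d^i)&=d^{p+i}u && (1\leq i\leq q+1),\\
u(d^{p+1}\times1)&=u(1\times d^0).
\end{aligned}
\end{equation}
The last two terms cancel in the alternating sum, so that
$$
\sum_{i=0}^{p+1}(-1)^iu_*(d^i\times1)_*+\sum_{i=0}^{q+1}(-1)^{p+i}u_*(1\times d^i)_*=\sum_{i=0}^{p+q+1}(-1)^id^i_*u_*.
$$
Hence $u_*$ is a chain map in both cases.

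By the definition of concatenation, $u\circ(\ev\times\ev)=\ev\circ(\Comp\times u)$ on $(L\times_NL)\times\bD^p\times\bD^q$. Therefore
$$
u_*J_2(c)=\ev_*(\Comp_*c\times\tau),\qquad\text{where }\tau=u_*(\sigma\times\sigma).
$$
The cycles $\tau$ and $\sigma$ have degree $0$ and the same constant term $\iota_0$, so they have the same image in $T(\mathrm{pt})$. As simplices are contractible, $T(\bD)\to T(\mathrm{pt})$ is a quasi-isomorphism by (F1). Thus $\tau-\sigma=D\rho$ for some $\rho$, and $c\mapsto(-1)^{|c|}\ev_*(\Comp_*c\times\rho)$ is the required homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:model}, we may work with the filtered complex $T(X)$ and its shift. Let $P$ be the resolution of $C^*(N)$ over $R$ on which $\Delta^!$ is defined.

\smallskip
\noindent\emph{Step 1: the loop product on $T(X)$.} Consider the diagram
\begin{equation}\label{eq:main}
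\vcenter{\xymatrix@C44pt@R16pt{
C_*(L)\otimes C_*(L)\ar[r]^{J\otimes J}\ar[d]_{\times} & T(X)\otimes T(X)\ar[d]^{\times}\\
C_*(L\times L)\ar[r]^{J_2}\ar[d]_{\Delta_\sharp} & T(X\times X)\ar[d]^{\Delta_\sharp}\\
{[P,C_*(L\times L)]}\ar[r]^{[P,J_2]} & {[P,T(X\times X)]}\\
C_*(L\times_NL)\ar[r]^{J_2}\ar[u]^{e}\ar[d]_{\Comp_*} & T(X\times_NX)\ar[u]_{e}\ar[d]^{u_*}\\
C_*(L)\ar[r]^{J} & T(X).
}}
\end{equation}
The top square commutes because the cross product is associative and graded commutative. The two middle squares commute by Lemma \ref{lem:shriek}(3) and naturality. The bottom square commutes up to homotopy by Lemma \ref{lem:concat}. By Lemma \ref{lem:shriek}(2), the left column induces $\mu$ in homology.

All maps in the right column are filtered. Its map $e$ is an isomorphism on $E_1$-terms, by Lemma \ref{lem:shriek}(1) for the trivial fibrations $X^p\times X^q\to N\times N$. So it is an isomorphism on every $E_r$ with $r\geq1$, and a quasi-isomorphism on every $F^p$ by (F1).

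\smallskip
\noindent\emph{Step 2: proof of {\rm(1)} and {\rm(2)}.} After shifting by $d$ and inserting the sign of \eqref{eq:m}, the composite $\Delta_\sharp\circ\times$ becomes a filtered chain map of degree $0$,
$$
s^{-d}T(X)\otimes s^{-d}T(X)\longrightarrow s^{-d}[P,T(X\times X)].
$$
Such a map induces a pairing of spectral sequences. Composing this pairing with $E_r(u_*)E_r(e)^{-1}$ gives products on the terms $E_r$, $r\geq1$, which satisfy (1).

Let $\alpha\in F^pT(X)$ and $\beta\in F^{p'}T(X)$ be cycles. By Step 1, there is a cycle $\gamma\in F^{p+p'}T(X\times_NX)$ such that $e(\gamma)$ is homologous to $\Delta_\sharp(\alpha\times\beta)$ within $F^{p+p'}$. By construction, the cycle
$$
(-1)^{d(|\alpha|+d)}u_*\gamma\in F^{p+p'}T(X)
$$
represents the product of the classes of $\alpha$ and $\beta$ in every $E_r$, and so in $E_\infty$. By \eqref{eq:main}, the same cycle represents their loop product in homology. Together with the strong convergence in Proposition \ref{prop:model}, this proves (2).

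\smallskip
\noindent\emph{Step 3: proof of {\rm(3)}.} Let $W^p=H_*(M^p)\,t^p=((sH)^{\otimes p})^\vee$. Then $W=\bigoplus_pW^p$ is the tensor algebra on $H_*(M)\,t$, and its product is dual to deconcatenation. The $p$th column of the shifted $E_1$-term is
$$
\bH_*(N)\otimes W^p=\Hom((sH)^{\otimes p},\bH_*(N)).
$$
Take $a,b\in H_*(N)$, $w\in W^p$ and $w'\in W^q$, and follow $(a\times w)\otimes(b\times w')$ down the right column of \eqref{eq:main}. The cross product gives $(-1)^{|w||b|}(a\times b)\times(w\times w')$. By Lemma \ref{lem:shriek}(2) and (3), with $U=N\times N$ and $Z=M^{p+q}$, the map $H(e)^{-1}H(\Delta_\sharp)$ replaces $a\times b$ by $\mu_N(a\otimes b)$. Finally, $u_*$ replaces $w\times w'$ by $ww'$. With the sign of \eqref{eq:m}, we obtain
$$
(a\times w)\cdot(b\times w')=(-1)^{|w|(|b|+d)}\,m_N(a\otimes b)\times ww'.
$$
This is the formula $\varphi\cup\psi=m_N\circ(\varphi\otimes\psi)$ for $\varphi=a\times w$ and $\psi=b\times w'$. Thus $E_1$ is the algebra of Hochschild cochains, and (3) follows.

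\smallskip
\noindent\emph{Step 4: proof of {\rm(4)}.} By Poincar\'e duality, $\bH_*(N)$ is a free $H^*(N)$-module on the fundamental class $[N]\in\bH_0(N)$. We have $m_N([N]\otimes[N])=\lambda[N]$ for some $\lambda\in\K$, and $\lambda\neq0$ by Theorem \ref{thm:FT}(3). The generator $\nu=\lambda^{-1}[N]$ is then idempotent, and \eqref{eq:bilinear} gives
$$
m_N(\nu\cdot r\otimes\nu\cdot r')=\nu\cdot rr'\qquad(r,r'\in H^*(N)).
$$
Hence $r\mapsto\nu\cdot r$ is an isomorphism $H^*(N)\to\bH_*(N)$ of algebras and of $H$-bimodules. Now (4) follows from (3).
\end{proof}

\section{Appendix: Signs and filtered complexes}\label{sec:app}

The dual of a map $g$ is $g^\vee(c)=(-1)^{|g||c|}c\circ g$. We regard $C_*(U)$ as a subcomplex of $C^*(U)^\vee$, and define the cap product by $\langle c\cdot r,\varphi\rangle=\langle c,r\cup\varphi\rangle$.

The cross product of chains is the Eilenberg-Zilber shuffle map. It is natural, associative and graded commutative, and it is a morphism of coalgebras \cite[\S17]{E-M}. The pull-back to $U\times Z$ of a cochain $r\in C^*(U)$ restricts along it to the tensor product of $r$ with the augmentation. Consequently
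\begin{equation}\label{eq:cap}
(c\times z)\cdot r=(-1)^{|z||r|}(c\cdot r)\times z.
\end{equation}
For $\varphi\in[P,C_*(U)]$ we put $(\varphi\times z)(x)=(-1)^{|z||x|}\varphi(x)\times z$. When $z$ is a cycle, $\varphi\mapsto\varphi\times z$ commutes with the differentials.

The symbols $t$ and $t'$ obey the same sign rule:
\begin{gather*}
(c\,t^p)\cdot r=(-1)^{p|r|}(c\cdot r)\,t^p,\qquad (\varphi\,t^p)(x)=(-1)^{p|x|}\varphi(x)\,t^p,\\
(c\,t^p)\times(c'\,t^q)=(-1)^{p|c'|}(c\times c')\,t^pt'^q.
\end{gather*}
In the differential of $c\,t^pt'^q$, the $i$th coface of the first variable has the sign $(-1)^{|c|+i}$, and that of the second has the sign $(-1)^{|c|+p+i}$. The shift is $(s^{-d}K)_n=K_{n+d}$. It leaves right actions unchanged and multiplies the differential by $(-1)^d$, which affects none of our statements.

Finally, consider complexes with a filtration $K=F^0\supset F^1\supset\cdots$ such that $K=\varprojlim K/F^p$. We use the following standard facts; see \cite[Theorems 5.5.10 and 5.5.11]{W} and \cite[Theorems 7.1 and 9.2]{B}.
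\begin{itemize}
\item[(F1)] A filtered chain map which is an isomorphism on $E_1$ is a quasi-isomorphism on every $F^p$.
\item[(F2)] If $E_2$ has finitely many non-zero terms in each total degree, then the spectral sequence converges strongly and the filtration of each homology group is finite. Hence a filtered chain map between two such complexes which is an isomorphism on $E_2$ induces an isomorphism of filtered homology.
\end{itemize}

\end{document}
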